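\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Random automorphisms and Veech groups]{Random surface automorphisms,
Veech groups, and Thurston's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that no power of a random element of the mapping class group of a
closed surface of genus at least two comes from Thurston's construction of
pseudo-Anosov maps. This follows from a result on the Veech group of a random
product $\phi$ of $n$ generators: every element of this group, other than the
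powers of $\phi$, moves the axis of $\phi$ to a line at distance at least $cn$
from it. Both statements fail with probability exponentially small in $n$.
\end{abstract}

\maketitle

\section*{Introduction}

A long random product $\phi$ of generators of the mapping class group is
pseudo-Anosov \cite{rivin,maher}, and so determines a flat surface. In this
paper we study the other affine symmetries of that surface. Their derivatives
form a Fuchsian group, the \emph{Veech group} of $\phi$. We prove that if the
product has length $n$, then, up to a distance linear in $n$ from the axis of
$\phi$, the Veech group cannot be told apart from the cyclic group generated
by $\phi$ (Theorem \ref{main}).

We use this to decide whether the classical source of pseudo-Anosov maps,
Thurston's construction from two multitwists \cite{thurston}, accounts for the
typical ones, at least up to taking powers. It does not: the probability that
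some power of $\phi$ arises in this way is exponentially small (Corollary
\ref{thurstoncor}). Hubert and Lanneau \cite{HL} showed that there are maps
with no such power. They proved that the construction always gives a totally
real trace field, and exhibited maps whose trace field is not totally
real.\footnote{See Leininger \cite{leininger} for the stretch factors produced
by the construction, and Shin and Strenner \cite{SS} for the corresponding
existence question for Penner's construction.} As far as we know, the question
for random maps has been open. Our proof does not use the trace field.

It is a well-known problem whether a Veech group can be \emph{equal} to a
cyclic hyperbolic group \cite{HMSZ}. We do not settle that problem; see Remark
\ref{open}. The closest earlier results on the symmetries of a random map are
those of Masai \cite{masai} and of Maher and Tiozzo \cite{MT}, which concern
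roots, covering symmetries, and translates of the axis that follow it for a
long time. Here we must exclude translates which come near the axis even once,
and this is possible only because they lie in the same Teichm\"uller disc. The
idea is that such a translate forces a linear equation on the attracting
foliation of $\phi$, with coefficients which depend on the repelling
foliation, and these two foliations are nearly independent.

The paper is arranged as follows. Section \ref{general} collects some facts
on measured foliations. In Section \ref{positive} we find mapping classes
which act like positive matrices. In Section \ref{products} we use them to
prove three estimates on random products, and in Section \ref{fixed} we apply
the estimates to the fixed points of $\phi$. The theorem on Veech groups is
proved in Section \ref{veech}, and Thurston's construction is treated in
Section \ref{construction}. The Appendix contains the construction of the
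coordinates used throughout.

\section{Generalities on measured foliations}
\label{general}

Let $S$ be a closed oriented surface of genus $g\geq 2$, and let $D=6g-6$. For
background see \cite{FM,FLP}. The letters $C$ and $c$ denote positive
constants which may change from line to line.

Let $\MF$ be the space of nonzero measured foliations, and let
$i(\cdot,\cdot)$ be the intersection number. Fix a finite collection of simple
closed curves which fills $S$, and let $\|F\|$ be the sum of the intersection
numbers of $F$ with these curves. We identify the sphere of projective
measured foliations with $P=\{F:\|F\|=1\}$. Its topology is given by the
metric
\[
\delta(F,F')=\max_{G\in P}|i(F,G)-i(F',G)|.
\]
For a mapping class $f$ we write $fF$ for the action on $\MF$, and
$f\cdot F=fF/\|fF\|$ for the action on $P$. Put
\[
|f|=\max_{F\in P}\max(\|fF\|,\|f^{-1}F\|).
\]
Then $|ff'|\leq|f|\,|f'|$. Since $i(fF,G)=i(F,f^{-1}G)$, replacing $F$ by $F'$
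changes both $i(fF,G)$ and $\|fF\|$ by at most $C|f|\,\delta(F,F')$. As
$\|fF\|\geq|f|^{-1}$, we get
\begin{equation}
\label{lip}
\delta(f\cdot F,f\cdot F')\leq C|f|^2\,\delta(F,F').
\end{equation}

We write $\dist$ for twice the Teichm\"uller distance, so that Teichm\"uller
discs have curvature $-1$.

\begin{lemma}
\label{count}
Let $\mathcal K$ be a compact subset of Teichm\"uller space. There are at most
$Ce^{CR}$ mapping classes $f$ with $\dist(f\mathcal K,\mathcal K)\leq R$, and
they satisfy $|f|\leq Ce^{CR}$.
\end{lemma}

\begin{proof}
Hyperbolic length at points of $\mathcal K$ is comparable to $\|\cdot\|$, and
a $K$-quasiconformal map distorts hyperbolic lengths by a factor of at most
$K$. This bounds $|f|$. A mapping class is determined, up to bounded
ambiguity, by the images of our filling curves, and the number of simple
closed curves of norm at most $T$ grows polynomially in $T$.
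\end{proof}

A quadratic differential $q$ gives $S$ a flat structure, with local
coordinates $(\xi,\eta)$. We call $|d\xi|$ its vertical and $|d\eta|$ its
horizontal foliation. We have
\begin{equation}
\label{det}
i\bigl(|u\,d\xi+v\,d\eta|,\,|d\eta|\bigr)=|u|\area(q).
\end{equation}
If $\gamma$ is the core of a flat cylinder with holonomy $\pm(u,v)$, then
\begin{equation}
\label{cyl}
i(\gamma,|d\xi|)=|u|,\qquad i(\gamma,|d\eta|)=|v|.
\end{equation}

\begin{theorem}[Gardiner and Masur, \cite{GM}]
\label{gm}
Taking the vertical and horizontal foliations is a homeomorphism from the
space of nonzero marked quadratic differentials onto the open set of pairs in
$\MF\times\MF$ which jointly fill $S$.
\end{theorem}

The following lemma is a form of the usual period coordinates. It is proved in
the Appendix.

\begin{lemma}
\label{chart}
There are a Euclidean space $E$ of dimension $D$, open convex cones
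$V^+,V^-\subset E$, and quadratic differentials $q(x,y)$, for
$(x,y)\in V^+\times V^-$, with the following properties.
\begin{enumerate}
\item The vertical foliation of $q(x,y)$ depends only on $x$, and the
horizontal foliation only on $y$. This identifies $V^+$ and $V^-$, compatibly
with scaling, with open subsets of $\MF$. We put $\Omega^\pm=V^\pm\cap P$.
\item On $V^+\times V^-$ the intersection number is positive, and is the
restriction of a nondegenerate bilinear form on $E$.
\item There are curves $\gamma_1,\gamma_2,\gamma_3$ and a surjective linear
map $\ell=(\ell_1,\ell_2,\ell_3):E\to\R^3$ such that $\gamma_k$ is the core of
a cylinder of $q(x,y)$ with holonomy $\pm(\ell_k(x),\ell_k(y))$. The vectors
$\ell(x)$ and $\ell(y)$ are linearly independent.
\item On compact subsets of $\Omega^+$, the metric $\delta$, the Euclidean
distance, and the angle between vectors are bi-Lipschitz equivalent.
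\end{enumerate}
\end{lemma}

\section{Mapping classes and positive matrices}
\label{positive}

Choose $G_1,\dots,G_D\in\Omega^-$ which form a basis of $E$. The functions
$i(\cdot,G_k)$ are linear coordinates on $V^+$. For foliations on which they
are all positive, put
\[
h(F,F')=\max_{k,l}\log\frac{i(F,G_k)\,i(F',G_l)}{i(F',G_k)\,i(F,G_l)}.
\]
This is the Hilbert distance between the two vectors of intersection numbers.
On $\Omega^+$ it is a metric, bi-Lipschitz to $\delta$ on compact sets. Fix
$F_0\in\Omega^+$, let $B_t=\{F\in\Omega^+:h(F,F_0)\leq t\}$, and choose
$0<r<1$ so that $B_{4r}$ is compact. Let $N\subset\Omega^-$ be the set of
normalizations of the vectors $\sum p_lG_l$ with $1\leq p_l\leq e^{r/2}$. It
is compact, with nonempty interior.

\begin{theorem}[Birkhoff, \cite{birkhoff}]
\label{birk}
If a matrix with positive entries maps the positive orthant onto a set of
Hilbert diameter $\Delta$, then it multiplies Hilbert distances by at most
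$\tanh(\Delta/4)$.
\end{theorem}

\begin{lemma}
\label{poslem}
Suppose that $f^{-1}\cdot G_k\in N$ for all $k$, and that $f\cdot F_1\in B_r$
for some $F_1\in\Omega^+$. Then $f\cdot\Omega^+\subset B_{2r}$, and
\[
h(f\cdot F,f\cdot F')\leq\min\bigl(r,\tfrac12h(F,F')\bigr)
\qquad(F,F'\in\Omega^+).
\]
\end{lemma}

\begin{proof}
Write $f^{-1}G_k=t_k\sum_lp_{kl}G_l$, with $t_k>0$ and
$1\leq p_{kl}\leq e^{r/2}$. For $F\in V^+$,
\[
i(fF,G_k)=t_k\sum_lp_{kl}\,i(F,G_l).
\]
The image of the matrix $(t_kp_{kl})$ has Hilbert diameter at most $r$, and
the inequality follows from Theorem \ref{birk}. Consequently, if $F$ and
$f\cdot F$ both lie in $\Omega^+$, then $f\cdot F$ lies in the compact set
$B_{2r}$. So $\{F\in\Omega^+:f\cdot F\in\Omega^+\}$ is open and closed in the
connected set $\Omega^+$. It contains $F_1$, and hence is everything.
\end{proof}

From now on, $H$ is a subgroup of the mapping class group such that the
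attracting fixed points of its pseudo-Anosov elements are dense in $P$, and
$\mu$ is a probability measure whose support is finite and generates $H$ as a
semigroup. The mapping class group acts minimally on $P$, so $H$ may be the
whole group, a subgroup of finite index, or (for $g\geq3$) the Torelli group.
The elements of the support will be called \emph{letters}. Constants may depend
on $\mu$. In particular $|w|\leq e^{Cj}$ for a product $w$ of $j$ letters.

Recall that the powers of a pseudo-Anosov map converge to its attracting fixed
point, uniformly on compact subsets of $P$ which miss the repelling one. If two
such maps share a fixed point, they share both (see \cite{MP}).

\begin{lemma}
\label{pingpong}
Let $M=2^{13}D$. There are $\kappa>0$, a set $\Sigma$ of $M$ words of the same
length $L$, and pairwise disjoint sets $U_a^+\subset B_r$ and
$U_a^-\subset N$, for $a\in\Sigma$, such that:
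\begin{enumerate}
\item $a\cdot(P\setminus U_a^-)\subset U_a^+$, and hence
$a^{-1}\cdot(P\setminus U_a^+)\subset U_a^-$.
\item If $\lambda$ is a linear functional on $E$, then for all but at most
$D-1$ of the $a\in\Sigma$ we have $|\lambda(F)|\geq\kappa|\lambda|$ for every
$F\in U_a^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M$ interior points of $B_r$, any $D$ of them linearly independent, and
$M$ distinct interior points of $N$. Note that $\Omega^+$ and $\Omega^-$ are
disjoint, since $i(F,F)=0$. Sufficiently small neighborhoods of the chosen
points are disjoint, and satisfy (2) by compactness of the sphere
$|\lambda|=1$. For each pair $U^+,U^-$ take pseudo-Anosov maps $f,f'\in H$,
with the attracting point of $f$ in $U^+$ and the repelling point of $f'$ in
$U^-$. For large $k$ the element $f^k(f')^k$ satisfies (1), and so do its
positive powers. Write these elements as words, and take powers to make the
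lengths equal.
\end{proof}

\section{Random products}
\label{products}

Let $s_1,s_2,\dots$ be independent letters with law $\mu$, and let
$w_m=s_1\cdots s_m$. We say that an event has \emph{overwhelming probability}
(in $m$) if it fails with probability at most $Ce^{-cm}$. Here the constants
may depend on parameters called $\theta$ or $\varepsilon$, but not on the
foliations or functionals involved. In proving such a statement we may always
assume that $m$ is large.

The three lemmas of this section are analogues of classical facts on random
matrix products, due to Le Page and Guivarc'h (see \cite{guivarch}). We prove
them by splitting ping-pong words off the random walk, a device we take from
Gou\"ezel \cite{gouezel}; see also \cite{BMSS}.

Divide the letters into consecutive blocks of length $2L$. For some $p>0$, the
law of a block is at least $p$ times the uniform law on the words $ba$ with
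$a,b\in\Sigma$. We may therefore generate the letters as follows. Each block is
\emph{marked} with probability $p$, independently. A marked block is a uniform
word $ba$, and the other blocks follow the residual law. Conditionally on the
marking and on the unmarked letters,
\[
w_m=u_0\,b_1a_1\,u_1\,b_2a_2\cdots b_ka_k\,u_k,
\]
where the $u_\nu$ are fixed, and the $a_\nu$ and $b_\nu$ are independent and
uniform in $\Sigma$. For $0<\theta\leq1$, with overwhelming probability there
are at least $p\theta m/(4L)$ marked blocks among the first $\theta m$ letters,
and also among the last $\theta m$. We write $w_m=v_\nu v'_\nu$, where $v_\nu$
ends with $b_\nu$ and $v'_\nu$ begins with $a_\nu$.

Since the sets $U_a^\pm$ are disjoint, Lemma \ref{pingpong}(1) has two
consequences.
\begin{enumerate}
\item[(R)] Call $\nu$ \emph{good for $F$} if $v'_\nu\cdot F\in U^+_{a_\nu}$.
Given the letters to the right of $a_\nu$, this fails with probability at most
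$1/M$.
\item[(L)] Let $G\in P$ depend only on the letters to the left of $b_\nu$.
Given these letters, $b_\nu^{-1}\cdot G\notin N$ with probability at most
$1/M$.
\end{enumerate}
We also use the following union bound. Suppose that events indexed by a set $I$
are revealed one after another, and that each has conditional probability at
most $2D/M=2^{-12}$. Then
\begin{equation}
\label{quarter}
\mathbb{P}(\text{at least $|I|/4$ of them occur})
\leq2^{|I|}\,2^{-3|I|}=4^{-|I|}.
\end{equation}

\begin{lemma}
\label{transverse}
Let $\theta>0$ and $F,G\in P$. With overwhelming probability:
\begin{enumerate}
\item There is $j\leq\theta m$ with $w_j^{-1}w_m\cdot F\in B_r$ and
$w_j^{-1}\cdot G\in N$.
\item $i(w_m\cdot F,G)\geq e^{-\theta m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the marked blocks among the first $\theta m$ letters. By (R), (L) and
\eqref{quarter}, with overwhelming probability more than three quarters of
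them are good for $F$, and more than three quarters satisfy
$v_\nu^{-1}\cdot G\in N$. This gives (1). The intersection number is bounded
below on $B_r\times N$, so (1) implies
\[
i(w_mF,G)\geq c\,\|w_j^{-1}w_mF\|\,\|w_j^{-1}G\|
\geq c\,|w_j|^{-2}\,\|w_mF\|.
\]
Thus (2) follows from (1), used with a smaller $\theta$.
\end{proof}

\begin{lemma}
\label{hyperplane}
Let $\theta>0$, and let $\lambda$ be a linear functional on $E$ of norm $1$.
Put $y=w_m\cdot F_0$. With overwhelming probability, either $y\notin B_{3r}$
or $|\lambda(y)|\geq e^{-\theta m}$.
\end{lemma}

\begin{proof}
On $V^+$ we can write $\lambda=\sum_l\sigma_l\,i(\cdot,G_l)$. If
$v_\nu^{-1}\cdot G_l\in N$ for all $l$, then
\[
\lambda_\nu(F)=\sum_l\sigma_l\,i(v_\nu F,G_l)
\]
is a linear function of $F\in V^+$. Call $\nu$ \emph{separating} if this is
so, and if moreover $|\lambda_\nu(F)|\geq\kappa|\lambda_\nu|$ for all
$F\in U^+_{a_\nu}$. The functional $\lambda_\nu$ does not depend on $a_\nu$.
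So by (L) and Lemma \ref{pingpong}(2), given the letters to the left of
$b_\nu$, the index $\nu$ fails to be separating with probability at most
$2D/M$. Let $\theta'>0$. As in the last proof, with overwhelming probability
some marked block $\nu$ among the first $\theta'm$ letters is both separating
and good for $F_0$.

Suppose that $y\in B_{3r}$. The point $v_\nu^{-1}\cdot y$ lies in
$U^+_{a_\nu}\subset B_r$. By \eqref{lip}, the ball of radius $c|v_\nu|^{-2}$
about $y$ lies in $B_{4r}$ and is mapped into $B_{2r}$ by $v_\nu^{-1}$. Moving
from $y$ along the gradient of $\lambda$, in one direction or the other, we
find a point $y'$ of this ball with $|\lambda(y')|\geq c|v_\nu|^{-2}$.
Evaluating $\lambda_\nu$ at $v_\nu^{-1}\cdot y'$ gives
$|\lambda_\nu|\geq c|v_\nu|^{-3}$. Since $\nu$ is separating,
\[
|\lambda(y)|\geq|v_\nu|^{-1}\,|\lambda_\nu(v_\nu^{-1}\cdot y)|
\geq c\,|v_\nu|^{-4}\geq c\,e^{-C\theta'm}.
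\]
It remains to take $\theta'$ small.
\end{proof}

We write $B(F,\rho)$ for the closed $\delta$-ball in $P$.

\begin{lemma}
\label{contract}
There is $\beta>0$ with the following property. For every $\varepsilon>0$ and
$F,F'\in P$, with overwhelming probability the image of
$B(F,e^{-\varepsilon m})\cup\{F'\}$ under $w_m$ has diameter at most
$e^{-\beta m}$.
\end{lemma}

\begin{proof}
Let $J$ be the set of indices which are good for both $F$ and $F'$. We select
\emph{cuts} from $J$, going from left to right. The least element of $J$ is a
cut. If $\nu$ is the latest cut, a later $\nu'\in J$ is accepted as a cut when
$f=v_\nu^{-1}v_{\nu'}$ satisfies $f^{-1}\cdot G_l\in N$ for all $l$, and is
rejected otherwise. This $f$ takes $v'_{\nu'}\cdot F\in B_r$ to
$v'_\nu\cdot F\in B_r$. So Lemma \ref{poslem} applies to the word between any
two consecutive cuts.

Let $I\subset\{1,\dots,k\}$ be an interval. We claim that it contains at least
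$|I|/2$ cuts, except with probability at most $(k+2)2^{-|I|}$. By (R) and
\eqref{quarter}, $|I\setminus J|<|I|/4$ except with probability $4^{-|I|}$.
The selection inside $I$ depends on $J$ only through $J\cap I$ and the last cut
before $I$, if any. There are at most $(k+1)2^{|I|}$ possibilities for these
data. For each possibility, run the selection with the data \emph{prescribed}.
This process reads the letters from left to right, and by (L) each index is
rejected with conditional probability at most $D/M$. By \eqref{quarter}, it
rejects $|I|/4$ or more indices with probability at most $4^{-|I|}$. Summing
over the possibilities proves the claim.

We may assume that $k\geq pm/(4L)$. By \eqref{lip} we can fix $\theta_0>0$,
independent of $\varepsilon$, so that for large $m$ every word of at most
$\theta_0m$ letters is $2^{k/4}$-Lipschitz. Fix also $\theta>0$ so that every
word of at most $\theta m$ letters is $e^{\varepsilon m/2}$-Lipschitz. By the
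claim, with overwhelming probability there are at least $k/2$ cuts, the first
lies among the first $\theta_0m$ letters, and the last lies among the last
$\theta m$ letters.

Now apply $w_m$ to our set, starting from the right. The word after the last
cut takes $F$ and $F'$ into $B_r$, and therefore takes the whole set into
$\Omega^+$. By Lemma \ref{poslem}, the words between the cuts take it to a
subset of $B_{2r}$ of diameter at most $C2^{-k/2}$. After the remaining word
the diameter is at most $C2^{-k/4}$.
\end{proof}

The inverses of the letters also generate $H$ as a semigroup, so all of this
section applies to the products $s_1^{-1}\cdots s_m^{-1}$ as well.

\section{Applications to fixed points}
\label{fixed}

Let $\phi=w_n$. We need the following result. For generators of the whole
group, the convergence to $1$ was shown by Rivin \cite{rivin} and,
independently, by Maher.

\begin{theorem}[Maher, \cite{maher}]
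\label{pa}
If the support of $\mu$ is finite and generates a non-elementary subgroup,
then $w_n$ is pseudo-Anosov with probability at least $1-Ce^{-cn}$.
\end{theorem}

When $\phi$ is pseudo-Anosov, let $F^+,F^-\in P$ be its attracting and
repelling fixed points, and let $\mathcal A$ be its axis in Teichm\"uller
space. From now on we extend $s_1,\dots,s_n$ \emph{periodically}, and define
$w_j$ for all $j\in\mathbb Z$ by $w_0=1$ and $w_j=w_{j-1}s_j$. Then
$w_{j+n}=\phi w_j$. The conjugate $w_j^{-1}\phi w_j=s_{j+1}\cdots s_{j+n}$ has
the same law as $\phi$, and its fixed points are
$F_j^\pm=w_j^{-1}\cdot F^\pm$.

The next lemma says that $F_j^+$ and $F_j^-$ are nearly independent. For
matrices, this kind of independence was exploited by Aoun \cite{aoun}.

\begin{lemma}
\label{approx}
There is $c_1>0$ such that for every $j$ and every $m\leq n/2$, with
overwhelming probability in $m$, the map $\phi$ is pseudo-Anosov and
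\begin{align*}
\delta(F_j^+,\ s_{j+1}\cdots s_{j+m}\cdot F_0)&\leq e^{-c_1m},\\
\delta(F_j^-,\ s_j^{-1}\cdots s_{j-m+1}^{-1}\cdot F_0)&\leq e^{-c_1m}.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first inequality for $j=0$. Write
$\phi=uv$, where $u$ has $n'=\lfloor n/2\rfloor$ letters, and let
$y=u\cdot F_0$ and $y'=v\cdot F_0$. Apply Lemma \ref{contract}, with
$\varepsilon=\beta/2$ and $F'=F_0$, once to $v$ given $u$ and once to $u$
given $v$. With overwhelming probability in $n$,
\begin{align*}
v\cdot B(y,e^{-\varepsilon(n'+1)})&\subset B(y',e^{-\beta n'}),\\
u\cdot B(y',e^{-\varepsilon n'})&\subset B(y,e^{-\beta n'}).
\end{align*}
For large $n$ it follows that $\phi$ maps $B(y,e^{-\beta n'})$ into itself. If
$\phi$ is pseudo-Anosov, this ball must then contain $F^+$. Finally,
$y=w_m\cdot F$ for a point $F$ independent of $w_m$. So
$\delta(y,w_m\cdot F_0)\leq e^{-\beta m}$ with overwhelming probability in $m$,
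again by Lemma \ref{contract}.
\end{proof}

Fix a compact neighborhood $N'\subset\Omega^-$ of $N$. Call $j$ a
\emph{station} if $\phi$ is pseudo-Anosov, $F_j^+\in B_{2r}$ and
$F_j^-\in N'$. At a station we put $q_j=q(F_j^+,F_j^-)$, and let $X_j$ be the
underlying point of Teichm\"uller space. The $q_j$ range in a fixed compact
set, and so the $X_j$ lie in a fixed compact set $\mathcal K$. By Theorem
\ref{gm}, the point $Y_j=w_jX_j$ lies on $\mathcal A$. For stations $j,j'$ we
have
\begin{equation}
\label{steps}
Y_{j+n}=\phi Y_j,\qquad\dist(Y_j,Y_{j'})\leq C(|j-j'|+1).
\end{equation}

\begin{lemma}
\label{dense}
Let $\varepsilon>0$. With overwhelming probability in $n$, every point of
$\mathcal A$ is within $\varepsilon n$ of $Y_j$ for some station $j$.
\end{lemma}

\begin{proof}
Take $m=\lfloor n/2\rfloor$, and let $y$ and $z$ be the approximations to
$F^+$ and $F^-$ in Lemma \ref{approx}. The point $z$ is independent of
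$s_1,\dots,s_m$. By Lemma \ref{transverse}(1), with overwhelming probability
there is $0\leq j\leq\theta n$ with $w_j^{-1}\cdot y\in B_r$ and
$w_j^{-1}\cdot z\in N$. If $\theta$ is small, \eqref{lip} shows that $j$ is a
station. Applying this to all $n$ cyclic shifts, we see that consecutive
stations differ by at most $\theta n+1$. The points $Y_j$ tend to the two ends
of $\mathcal A$ as $j\to\pm\infty$, so every point of $\mathcal A$ lies between
those of two consecutive stations. Now use \eqref{steps}, with $\theta$ small.
\end{proof}

\section{The Veech group}
\label{veech}

Consider the flat structure with vertical foliation $F^+$ and horizontal
foliation $F^-$. The derivatives of its orientation-preserving affine
homeomorphisms form the Veech group $\Gamma(\phi)\subset\PSL(2,\R)$. It
contains the derivative $\bar\phi$ of $\phi$. We use the following standard
facts.

\begin{theorem}[Thurston \cite{thurston}, Veech \cite{veech}]
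\label{affine}
The Veech group is discrete. Affine homeomorphisms preserve the Teichm\"uller
disc of the flat structure, an isometrically embedded hyperbolic plane, and
act on it through their derivatives. An affine homeomorphism with elliptic
derivative has finite order. One with hyperbolic derivative is pseudo-Anosov,
with invariant foliations in the two eigendirections. If the derivative is
parabolic, the surface decomposes into cylinders in the eigendirection, and a
power of the homeomorphism is a product of nonzero powers of the twists about
all their cores.
\end{theorem}

The next lemma is the main step.

\begin{lemma}
\label{key}
There is $c_0>0$ with the following property. Let $m\leq n/4$, and suppose
that either $j'=j$ or $2m\leq j'-j\leq n-2m$. With probability at least
$1-Ce^{-cm}$, if $j$ and $j'$ are stations, then there is no
orientation-preserving affine homeomorphism $\psi$ from $q_j$ to $q_{j'}$ with
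\[
\dist(\psi X_j,X_{j'})\leq c_0m,
\]
except, when $j'=j$, for those with derivative $\pm1$.
\end{lemma}

\begin{proof}
Let $R=c_0m$. The constants $C,c$ in the estimates below do not depend on
$c_0$, which is taken small compared with $c_1$. Let $y$, $z$ and $z'$ be the
approximations to $F_j^+$, $F_j^-$ and $F_{j'}^-$ given by Lemma \ref{approx}.
We may assume that each is within $e^{-c_1m}$ of its target. The letters
defining $y$ are disjoint from those defining $z$ and $z'$, so $y$ is
independent of $(z,z')$. If $j'\neq j$, then $z$ is also independent of $z'$.

By Lemma \ref{count}, the class of $\psi$ belongs to a nonrandom set of at most
$Ce^{CR}$ mapping classes, and $|\psi|\leq Ce^{CR}$. Fix one of these. We show
that if it is a counterexample, then $(y,z,z')$ belongs to an event of
probability at most $Ce^{-c_2m}$, where $c_2>0$ does not depend on $c_0$.
Summing over $\psi$ then proves the lemma for small $c_0$.

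Let the derivative of $\psi$ be
\[
\pm\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}.
\]
Its determinant is the ratio of the areas of $q_{j'}$ and $q_j$, which is
bounded. By Teichm\"uller's theorem its dilatation is at most $e^R$. So its
entries are at most $Ce^R$ in absolute value.

\smallskip
\emph{Case 1: $|t_{21}|\geq e^{-c_1m/2}$.} Define vectors in $\R^3$ by
\[
\mathbf u=\ell(F_j^+),\qquad\mathbf v=\ell(F_j^-),\qquad
\mathbf v'=t_{21}\mathbf u+t_{22}\mathbf v.
\]
An affine map takes cylinders to cylinders, and acts on their holonomy by its
derivative. So Lemma \ref{chart}(3) and \eqref{cyl} give
\begin{equation}
\label{entries}
\mathbf v_k=\pm\,i(\gamma_k,F_j^-),\qquad
\mathbf v'_k=\pm\,i(\psi\gamma_k,F_{j'}^-)\qquad(k=1,2,3).
\end{equation}
The cross product
$\mathbf n=\mathbf v'\times\mathbf v=t_{21}\,\mathbf u\times\mathbf v$ is
orthogonal to $\mathbf u$. By compactness $|\mathbf u\times\mathbf v|\geq c$,
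so $|\mathbf n|\geq ce^{-c_1m/2}$.

In \eqref{entries}, replace $F_j^-$ by $z$ and $F_{j'}^-$ by $z'$, keeping the
six signs, and let $\tilde{\mathbf n}$ be the resulting cross product. Then
$|\tilde{\mathbf n}-\mathbf n|\leq Ce^{CR-c_1m}$. Also $y\in B_{3r}$ and
$|\ell(y)-\mathbf u|\leq Ce^{-c_1m}$. Therefore
\[
|\tilde{\mathbf n}|\geq ce^{-c_1m/2},\qquad
|\langle\tilde{\mathbf n},\ell(y)\rangle|\leq Ce^{CR-c_1m}.
\]
Since $\ell$ is surjective, the functional
$\langle\tilde{\mathbf n},\ell(\cdot)\rangle$ has norm at least
$c|\tilde{\mathbf n}|$. Dividing by the norm, we get a functional $\lambda$
with $|\lambda|=1$ and $|\lambda(y)|<e^{-c_1m/4}$. For each of the $64$ choices
of signs, $\lambda$ is a function of $\psi$, $z$ and $z'$, and so is
independent of $y$. Lemma \ref{hyperplane} gives the required bound.

\smallskip
\emph{Case 2: $|t_{21}|<e^{-c_1m/2}$ and $j'\neq j$.} On $q_j$, the foliation
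$\psi^{-1}F_{j'}^-$ is $|t_{21}\,d\xi+t_{22}\,d\eta|$. By \eqref{det},
$i(\psi^{-1}F_{j'}^-,F_j^-)\leq C|t_{21}|$. Hence
\[
i(\psi^{-1}\cdot z',z)\leq Ce^{CR-c_1m/2}<e^{-c_1m/8}.
\]
As $z$ is independent of $z'$, Lemma \ref{transverse}(2), applied to the
inverse letters, gives the required bound.

\smallskip
\emph{Case 3: $|t_{21}|<e^{-c_1m/2}$ and $j'=j$.} Now the derivative has
determinant $1$ and is not $\pm1$. We have
\begin{equation}
\label{disc}
(t_{11}+t_{22})^2-4=(t_{11}-t_{22})^2+4t_{12}t_{21}.
\end{equation}
The order of a periodic mapping class is bounded in terms of $g$. If the
derivative were elliptic, the left side of \eqref{disc} would thus be at most
$-c$. The right side is at least $-Ce^{R-c_1m/2}$, so this is impossible for
large $m$.

So $\psi$ has infinite order. By proper discontinuity it moves each point of
$\mathcal K$ by at least a fixed amount, and its derivative is bounded away
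from $\pm1$. As $t_{21}$ is small, either $|t_{11}-t_{22}|\geq c$ or
$|t_{12}|\geq c$. The foliation $|\sigma\,d\xi+d\eta|$ is projectively fixed by
$\psi$ when
\[
t_{12}\sigma^2+(t_{22}-t_{11})\sigma-t_{21}=0.
\]
The discriminant of this equation is \eqref{disc}, which is nonnegative. In
the first alternative there is a real root with
$|\sigma|\leq2|t_{21}|/|t_{11}-t_{22}|$, and in the second there is one with
$\sigma^2\leq|t_{21}/t_{12}|$. Either way $|\sigma|\leq Ce^{-c_1m/4}$. The
corresponding foliation has norm at least $c$, by compactness, and its
intersection number with $F_j^-$ is at most $C|\sigma|$, by \eqref{det}.

By Theorem \ref{affine}, this foliation either represents one of the two fixed
points of the pseudo-Anosov map $\psi$, or is a positive combination of the at
most $3g-3$ curves about which a power of $\psi$ twists. Normalizing the fixed
points, or the curves, we get a list of at most $3g-3$ points of $P$ which
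depends only on the mapping class $\psi$. Some $G$ on the list has
$i(G,F_j^-)\leq C|\sigma|$, and so $i(G,z)<e^{-c_1m/8}$. Lemma
\ref{transverse}(2) again gives the required bound.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $H$ and $\mu$ be as in Section \ref{positive}, and let $\phi$ be a product
of $n$ independent letters with law $\mu$. There are $\varepsilon,c,C>0$ such
that, with probability at least $1-Ce^{-cn}$, the map $\phi$ is pseudo-Anosov
and its axis $\mathcal A$ satisfies
\[
\dist(\chi\mathcal A,\mathcal A)>\varepsilon n
\qquad\text{for all }\chi\in\Gamma(\phi)\setminus\langle\bar\phi\rangle.
\]
\end{theorem}

\begin{proof}
Let $m_1=\lfloor n/4\rfloor$ and $m_2=\lfloor\theta n\rfloor$. By
\eqref{steps} we can fix $0<\theta<1/8$ so that, for large $n$, stations with
$|j-j'|<2m_2$ satisfy $\dist(Y_j,Y_{j'})\leq c_0m_1/2$. Then fix
$\varepsilon>0$ with $4\varepsilon n\leq c_0m_2$ for large $n$. There are only
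$n^2$ pairs $(j,j')$ modulo $n$. So with overwhelming probability the
conclusion of Lemma \ref{key} holds for all admissible pairs, both for $m=m_1$
and for $m=m_2$, and the conclusion of Lemma \ref{dense} holds as well.

Let $f$ be an affine homeomorphism with
$\dist(f\mathcal A,\mathcal A)\leq\varepsilon n$. There are stations $j,j'$
with $\dist(fY_j,Y_{j'})\leq4\varepsilon n$. The flat structures $w_jq_j$ and
$w_{j'}q_{j'}$ differ from that of $\phi$ by diagonal matrices. Hence
$w_{j'}^{-1}fw_j$ is affine from $q_j$ to $q_{j'}$, and it takes $X_j$ to
within $c_0m_2$ of $X_{j'}$. Replacing $f$ by $\phi f$ replaces $j'$ by
$j'+n$. So Lemma \ref{key}, with $m=m_2$, shows that $j'-j$ is not congruent
modulo $n$ to an element of $[2m_2,n-2m_2]$.

After multiplying $f$ by a power of $\phi$ we may therefore assume that
$|j-j'|<2m_2$. Then $\dist(fY_j,Y_j)\leq c_0m_1$. By Lemma \ref{key}, with
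$m=m_1$ and $j'=j$, the derivative of $f$ is now $\pm1$. The derivative of the
original $f$ is thus a power of $\bar\phi$.
\end{proof}

\begin{remark}
\label{open}
The proof compares $e^{CR}$ possible symmetries with a probability $e^{-cn}$,
and so it says nothing about elements which move the axis farther than a small
multiple of $n$. In particular, it does not show that $\Gamma(\phi)$ is cyclic,
or that it has no parabolic elements.
\end{remark}

\section{Thurston's construction}
\label{construction}

By Theorem \ref{main}, the axis projects to a simple closed geodesic with a
very wide collar in the quotient of the Teichm\"uller disc. This is enough for
the following.

\begin{theorem}
\label{generators}
There are $c,C>0$ such that the following holds with probability at least
$1-Ce^{-cn}$. The map $\phi$ is pseudo-Anosov, and no nontrivial power of
$\bar\phi$ lies in a subgroup of $\Gamma(\phi)$ generated by fewer than
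$e^{cn}$ parabolic or elliptic elements.
\end{theorem}

\begin{proof}
Assume the conclusion of Theorem \ref{main}. Let $\Gamma_0\subset\Gamma(\phi)$
be generated by $k$ parabolic or elliptic elements, and contain a nontrivial
power of $\bar\phi$. The stabilizer of $\mathcal A$ in $\Gamma(\phi)$ is
$\langle\bar\phi\rangle$, which has no such elements, so $\Gamma_0$ is
non-elementary. Let $O$ be the quotient of the Teichm\"uller disc by
$\Gamma_0$. The image of $\mathcal A$ in $O$ is a simple closed geodesic, with
an embedded collar of width $\varepsilon n/2$ on each side. Its length is
bounded below in terms of $g$, since stretch factors on $S$ are bounded away
from $1$ \cite[Chapter 14]{FM}.

Fill in the cusps of $O$ and forget the cone points. The fundamental group of
the resulting surface is the quotient of $\Gamma_0$ by the subgroup generated
by all its parabolic and elliptic elements, and so is trivial. Our geodesic
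therefore bounds a closed disc in this surface. The corresponding part of $O$
has geodesic boundary and no ends other than cusps, so it lies in the convex
core. It contains one side of the collar, and hence has area at least
$c\sinh(\varepsilon n/2)$.

On the other hand, take a torsion-free subgroup of $\Gamma_0$ of finite index
$d$. By Schreier's formula it is generated by at most $1+d(k-1)$ elements, so
the corresponding surface has Euler characteristic at least $-d(k-1)$. By the
Gauss--Bonnet theorem the convex core of $O$ has area at most $2\pi(k-1)$.
Thus $k\geq c\sinh(\varepsilon n/2)$.
\end{proof}

A \emph{positive multitwist} is a product of positive powers of the Dehn twists
about the components of a multicurve.

\begin{theorem}[Thurston \cite{thurston}, Veech \cite{veech}]
\label{tv}
Let $T_1$ and $T_2$ be positive multitwists about two multicurves which jointly
fill $S$. Then there is a quadratic differential for which both $T_1$ and $T_2$
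are represented by affine homeomorphisms with parabolic derivative.
\end{theorem}

A pseudo-Anosov map \emph{comes from Thurston's construction} if it lies in a
group $\langle T_1,T_2\rangle$ of this kind. There is no restriction on the
multicurves, on the powers of the twists, or on the length of the word in $T_1$
and $T_2$.

\begin{corollary}
\label{thurstoncor}
The probability that some nontrivial power of $\phi$ comes from Thurston's
construction is at most $Ce^{-cn}$.
\end{corollary}

\begin{proof}
Suppose that $\phi$ is pseudo-Anosov and that $\phi^k\in\langle T_1,T_2\rangle$,
with $k\neq0$. By Theorem \ref{affine}, $F^+$ and $F^-$ are straight line
foliations of the differential in Theorem \ref{tv}. By Theorem \ref{gm}, this
differential and that of $\phi$ differ by a linear map of the plane, so they
have the same affine homeomorphisms. Hence $\bar\phi^{\,k}$ lies in a subgroup
of $\Gamma(\phi)$ generated by two parabolic elements, and Theorem
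\ref{generators} applies.
\end{proof}

\appendix
\section{Coordinates with three cylinders}

Here we prove Lemma \ref{chart}. For train tracks we refer to \cite{PH}. We
need one more known result.

\begin{theorem}[Rees \cite{rees}, Luo and Stong \cite{LS}]
\label{rees}
In the standard piecewise linear coordinates on $\MF$, the functions
$i(\cdot,G)$ are Lipschitz, with constants bounded uniformly for $G\in P$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{chart}]
Take a pants decomposition $\gamma_1,\dots,\gamma_{3g-3}$ of $S$, and numbers
$l_1,\dots,l_{3g-3}$ close to $1$. Each pair of pants has as a spine a graph
with two vertices joined by three edges. There are unique positive edge lengths
which give the boundary curves the lengths $l_k$. Gluing horizontal cylinders
of circumferences $l_k$ along these graphs gives a quadratic differential all
of whose zeros are simple.

Fix such a differential, and triangulate it by saddle connections. Nearby
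differentials are obtained by varying the edge vectors. They are parametrized by
their periods $(x,y)\in E\times E$, real and imaginary, where $E$ is the
anti-invariant part of the first real cohomology of the orientation double
cover. Since all the zeros are simple, there are no further relative periods,
and $\dim E=D$. The area is one half of the cup product of $x$ and $y$, which
is a nondegenerate form on $E$.

The cylinders persist in a neighborhood, and the holonomy of $\gamma_k$ is
$\pm(\ell_k(x),\ell_k(y))$ for linear functionals $\ell_k$. These are linearly
independent, because the $l_k$ can be varied freely. Note that $3g-3\geq3$, and
put $\ell=(\ell_1,\ell_2,\ell_3)$. Choose a point $(x_0,y_0)$ of the
neighborhood at which no edge is horizontal or vertical, and at which
$\ell(x_0)$ and $\ell(y_0)$ are independent. Let $V^+$ and $V^-$ be the cones
over small open balls about $x_0$ and $y_0$. Scaling $x$ and $y$ separately
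amounts to applying a diagonal matrix, so $q(x,y)$ is defined on all of
$V^+\times V^-$. This proves (3).

The vertical foliation is determined by the absolute values of the real parts
of the edges, so it depends only on $x$. These numbers are linear functions of
$x\in V^+$, and are the weights on a fixed train track dual to the
triangulation. The same holds for the horizontal foliation and $y$. With
Theorem \ref{gm}, this gives (1). The intersection number of the two foliations
is the area, which gives (2).

Finally, $V^+$ is part of a train track chart. By Theorem \ref{rees}, the norm
$\|\cdot\|$ is Lipschitz on $V^+$, and $\delta$ is at most a constant times the
Euclidean distance on $\Omega^+$. The reverse inequality holds because, by (2),
intersection numbers with $D$ suitable points of $\Omega^-$ are linear
coordinates on $V^+$. Since $\|\cdot\|$ is positive, homogeneous and Lipschitz,
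radial projection of $\Omega^+$ to the Euclidean unit sphere is bi-Lipschitz on
compact sets. This proves (4).
\end{proof}

\end{document}
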